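\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\ci}[3]{#1 \indep #2 \,|\, #3}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Tight Sets and the Fan of a Semigraphoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Semigraphoids are in bijection with convex rank tests, that is, with the fans
that coarsen the braid arrangement. We give a short proof of this theorem of
Morton, Pachter, Shiu, Sturmfels and Wienand by writing down the inverse map.
The maximal cone of a permutation is described by its tight sets, which are read
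off directly from the semigraphoid. A single application of the semigraphoid
axiom shows how these sets behave under an adjacent transposition. This yields
both the convexity of the cones and the matching of their faces, with no need
for Tits' solution of the word problem.
\end{abstract}

\section{Introduction}

A rank test in non-parametric statistics sees a data vector only through the
order of its coordinates. Morton, Pachter, Shiu, Sturmfels and Wienand
\cite{MPSSW} therefore modeled such a test as a partition of the symmetric group
$S_n$, and called it {\em convex} when its classes are the maximal cones of a
fan. Their main theorem identifies convex rank tests with {\em semigraphoids},
the abstract conditional independence structures of Dawid and Pearl
\cite{Dawid,Pearl}. The theorem has since been used to construct counterexamples
\cite{HMSSW} and to study directed graphical models \cite{MUWY}.

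The hard direction is to obtain a fan from a semigraphoid. The proof in
\cite{MPSSW} has three stages. First, Tits' solution of the word problem
\cite{Tits} shows that each class contains all shortest paths between its
members, and hence is convex. Second, paths are reflected across a hyperplane to
show that neighboring cones share a facet. Third, chains of neighboring cones
take care of intersections of higher codimension. Reading \cite{Reading}
extended the theorem to a wide class of polyhedral complexes. His argument has
the same three stages, and includes a proof of the analogue of Tits' theorem
for hyperplane arrangements. These are the two earlier proofs known to us.

We replace the first two stages, including Tits' theorem, by a comparison of two
explicit lists of statements (Lemma~\ref{lem:swap}) and a bubble sort
(Lemma~\ref{lem:sort}). The third stage survives in a shortened form, and its
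idea is due to \cite{MPSSW,Reading}. Nothing is assumed beyond the basic
properties of faces of a cone. Unlike Reading's proof, ours is specific to $S_n$.

Our construction imitates the tight sets at a vertex produced by Edmonds' greedy
algorithm \cite{Edmonds,Fujishige}. For semigraphoids that come from a
submodular function, the relations among tight sets, rank tests and conditional
independence are treated by Studen\'y \cite{Studeny}. The point here is that
tight sets can be defined and used when no such function exists. The definition
is akin to the ordered lists of independence statements of Verma and Pearl
\cite{VP}, split into elementary statements as in Mat\'u\v{s} \cite{Matus}.

Section~2 fixes notation and contains the sorting argument. The bijection
(Theorem~\ref{thm:main}) is stated and proved in Section~3. Section~4, which the
proof does not use, relates tight sets to submodular functions and to the
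counting of linear extensions.

\section{Chambers and sorting}

We write a permutation of $[n]=\{1,\ldots,n\}$ as a word
$\delta=(\delta_1|\delta_2|\cdots|\delta_n)$. Its {\em chamber} is the cone
$$ C_\delta \;=\; \{\, u\in\R^n \,:\,
u_{\delta_1}\ge u_{\delta_2}\ge\cdots\ge u_{\delta_n} \,\}. $$
Let $e_A$ be the indicator vector of $A\subseteq[n]$. The cone $C_\delta$ is
generated by $-e_{[n]}$ and the vectors $e_A$ of the initial segments $A$ of
$\delta$. We abbreviate $K\cup\{i\}$ to $Ki$, and so on.

A {\em conditional independence (CI) statement} is a symbol $\ci{i}{j}{K}$,
where $i\ne j$ and $K\subseteq[n]\setminus\{i,j\}$. It is identified with
$\ci{j}{i}{K}$. A {\em wall} is a pair of permutations that differ by an
adjacent transposition. We always denote a wall and its {\em label} $s$ by
\begin{equation}\label{eq:wall}
\delta=(K|i|j|R),\qquad \delta'=(K|j|i|R),\qquad s=(\ci{i}{j}{K}),
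\end{equation}
where the sets $K$ and $R$ are listed in the same order in both words. Every CI
statement labels some wall. Assertions about all walls apply with either of the
two permutations in the role of $\delta$.

Let $\M$ be any set of CI statements. The {\em $\M$-class} of $\delta$ consists
of the permutations that can be reached from $\delta$ by crossing walls with
labels in $\M$. We say that a family $(N_\delta)_{\delta\in S_n}$ of subsets of
$\R^n$ is {\em adapted} to $\M$ if
\begin{itemize}
\item[(A1)] $C_\delta\subseteq N_\delta$ for all $\delta$,
\item[(A2)] $N_\delta=N_{\delta'}$ for every wall \eqref{eq:wall} with $s\in\M$,
\item[(A3)] $N_\delta\subseteq\{u: u_i\ge u_j\}$ for every wall \eqref{eq:wall}
with $s\notin\M$.
\end{itemize}

\begin{lemma}\label{lem:sort}
If $(N_\delta)$ is adapted to $\M$, then each $N_\delta$ is a polyhedral cone,
and it is the union of the chambers in the $\M$-class of $\delta$.
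\end{lemma}

\begin{proof}
Fix an $\M$-class $X$. By (A2), $N_\delta$ is the same set $N$ for all
$\delta\in X$. Let $P$ be the polyhedral cone defined by the inequalities
$u_i\ge u_j$, one for each wall \eqref{eq:wall} with $\delta\in X$ and
$s\notin\M$. By (A1) and (A3),
$$ \bigcup_{\delta\in X} C_\delta \;\subseteq\; N \;\subseteq\; P. $$
Given $u\in P$, start at any $\delta\in X$ and bubble sort: as long as some
letter $i$ is immediately followed by a letter $j$ with $u_i<u_j$, exchange the
two. Since $u\in P$, each exchange crosses a wall with label in $\M$, so we stay
in $X$. The process ends at a chamber that contains $u$. Hence the three sets
are equal.
\end{proof}

\section{Fans and semigraphoids}

A {\em fan} is a finite collection $\F$ of polyhedral cones, closed under taking
faces, in which any two cones meet in a face of both. We use the standard facts
that intersections of faces and faces of faces are again faces \cite{Ziegler},
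together with the following one:
\begin{itemize}
\item[(F)] If a face of a cone $N$ contains a relative interior point of a
convex set $Z\subseteq N$, then it contains $Z$.
\end{itemize}

A fan $\F$ in $\R^n$ {\em coarsens the $S_n$-fan} if each chamber $C_\delta$
lies in a cone $D_\delta\in\F$. This cone is unique, because proper faces are
not full-dimensional. The cones $D_\delta$ determine $\F$. Indeed, a relative
interior point of a cone $G\in\F$ lies in some $D_\delta$, and then (F) shows
that $G=G\cap D_\delta$ is a face of $D_\delta$.

The {\em convex rank test} of $\F$ is the partition of $S_n$ into the fibers of
$\delta\mapsto D_\delta$. A wall is {\em removed} in $\F$ if
$D_\delta=D_{\delta'}$, and $\M_\F$ denotes the set of labels of removed walls.

As in \cite{MPSSW}, a {\em semigraphoid} is a set $\M$ of CI statements such
that
\begin{equation}\tag{SG}
\{\,\ci{c}{i}{L},\;\; \ci{c}{j}{Li}\,\}\subseteq\M
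\quad\Longleftrightarrow\quad
\{\,\ci{c}{j}{L},\;\; \ci{c}{i}{Lj}\,\}\subseteq\M
\end{equation}
for all distinct $c,i,j$ and all $L\subseteq[n]\setminus\{c,i,j\}$. It suffices
to require one implication, since exchanging $i$ and $j$ gives the other.

\begin{theorem}[Morton, Pachter, Shiu, Sturmfels and Wienand \cite{MPSSW}]
\label{thm:main}
The assignment $\F\mapsto\M_\F$ maps the coarsenings of the $S_n$-fan, or
equivalently the convex rank tests, bijectively onto the semigraphoids on $[n]$.
\end{theorem}

Since $\M_\F$ depends only on the rank test of $\F$, the statement for fans
implies the statement for rank tests. We first describe the inverse map and give
an example.

\begin{definition}\label{def:tight}
Let $\delta\in S_n$ and $A\subseteq[n]$, and call $A$ and $[n]\setminus A$ the
two {\em sides}. For $k\in[n]$, let $p(k)$ be the set of letters that precede $k$
in $\delta$ and lie on the same side as $k$. An {\em inversion} is a pair
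$\{a,b\}$ such that $a\in A$, $b\notin A$, and $b$ precedes $a$. Put
$$ S(\delta,A)\;=\;\bigl\{\, \ci{a}{b}{p(a)\cup p(b)} \;:\;
\{a,b\}\text{ is an inversion} \,\bigr\}. $$
Given a semigraphoid $\M$, we call $A$ {\em tight for $\delta$} if
$S(\delta,A)\subseteq\M$, and we set
\begin{equation}\label{eq:cone}
N_\delta \;=\; \bigl\{\, u\in\R^n \,:\, \text{every level set }
\{k: u_k\ge t\},\ t\in\R, \text{ is tight for } \delta \,\bigr\}.
\end{equation}
\end{definition}

The sets $N_\delta$ will turn out to be the maximal cones of the fan of $\M$.

\begin{example}
For $\delta=(1|2|3|4)$ and $A=\{2,4\}$ we find
$$ S(\delta,A)\;=\;\bigl\{\,\ci{1}{2}{\emptyset},\;\;
\ci{3}{4}{\{1,2\}},\;\; \ci{1}{4}{\{2\}}\,\bigr\}. $$
These are the labels met in moving $A$ to the front, along
$1234\to2134\to2143\to2413$. In up-down analysis \cite{MPSSW}, the semigraphoid
consists of all $\ci{i}{j}{K}$ with $|i-j|\ge2$, so a set is tight when no
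inversion consists of consecutive integers. For $\delta=(3|1|2|4)$, formula
\eqref{eq:cone} then gives the cone $u_1\ge u_2\le u_3\ge u_4$.
\end{example}

The next lemma is the only place where the axiom (SG) is applied.

\begin{lemma}\label{lem:swap}
Consider a semigraphoid $\M$, a wall \eqref{eq:wall}, and a set $A\subseteq[n]$.
\begin{itemize}
\item[(a)] If $j\in A$ and $i\notin A$, then
$S(\delta,A)=S(\delta',A)\cup\{s\}$.
\item[(b)] If $i$ and $j$ lie on the same side, then $A$ is tight for $\delta$
if and only if it is tight for $\delta'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The two words order each side in the same way, so they have the same sets
$p(k)$. Their inversions also agree, except that $\delta$ has the additional
inversion $\{i,j\}$. Its statement is $s$, because $p(i)\cup p(j)=K$.

(b) The two words have the same inversions, and the same sets $p(k)$ for
$k\ne i,j$. So only the inversions $\{c,i\}$ and $\{c,j\}$, with $c$ on the other
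side, can give different statements. For each such $c$, either both pairs are
inversions or neither is. If both are, let $L=p(c)\cup p(i)$, computed in
$\delta$. The two pairs contribute the left side of (SG) to $S(\delta,A)$, and
the right side of (SG) to $S(\delta',A)$.
\end{proof}

The passage from fans to semigraphoids rests on the identity
$e_A+e_B=e_{A\cap B}+e_{A\cup B}$.

\begin{lemma}\label{lem:fan}
If $\F$ coarsens the $S_n$-fan, then $\M_\F$ is a semigraphoid and the family
$(D_\delta)$ is adapted to $\M_\F$.
\end{lemma}

\begin{proof}
Applying (F) to the intersection of two cones of $\F$, we obtain:
\begin{itemize}
\item[$(*)$] If $x$ and $y$ lie in a common cone of $\F$, then every cone of
$\F$ that contains $x+y$ contains both $x$ and $y$.
\end{itemize}
We claim that the wall \eqref{eq:wall} is removed if and only if $e_{Ki}$ and
$e_{Kj}$ lie in a common cone of $\F$. If it is removed, both lie in $D_\delta$.
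Conversely, suppose they lie in a common cone. Since $D_\delta$ contains
$e_K+e_{Kij}=e_{Ki}+e_{Kj}$, it contains $e_{Kj}$ by $(*)$. The other generators
of $C_{\delta'}$ lie in $C_\delta$, so $D_\delta=D_{\delta'}$.

By the claim, whether a wall is removed depends only on its label. This gives
(A2), and (A1) holds by definition. If a wall is not removed, then
$D_\delta\cap D_{\delta'}$ is a proper face of $D_\delta$. It contains
$C_\delta\cap C_{\delta'}$, which spans the hyperplane $\{u_i=u_j\}$. Hence this
hyperplane supports $D_\delta$, and (A3) follows.

For (SG), suppose that $\ci{c}{i}{L}$ and $\ci{c}{j}{Li}$ are in $\M_\F$, and let
$R$ list the remaining letters. By (A2), the chambers of $(L|c|i|j|R)$,
$(L|i|c|j|R)$ and $(L|i|j|c|R)$ lie in one cone, which thus contains $e_{Lc}$ and
$e_{Lij}$. The sum of these vectors is $e_L+e_{Lcij}$, which lies in the cone
$D=D_{(L|j|c|i|R)}$. By $(*)$, $D$ contains $e_{Lc}$ and $e_{Lij}$, in addition
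to $e_{Lj}$ and $e_{Ljc}$. The claim, applied to the pairs $e_{Lc},e_{Lj}$ and
$e_{Ljc},e_{Lij}$, shows that $\ci{c}{j}{L}$ and $\ci{c}{i}{Lj}$ are in $\M_\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas~\ref{lem:fan} and~\ref{lem:sort}, $\M_\F$ is a semigraphoid that
determines the cones $D_\delta$. So the map is well defined and injective.

Now let $\M$ be a semigraphoid, and define $N_\delta$ by \eqref{eq:cone}. We
check that this family is adapted to $\M$. The level sets of a vector in
$C_\delta$ are initial segments of $\delta$ and have no inversions, so (A1)
holds. If $s\in\M$, then $\delta$ and $\delta'$ have the same tight sets by
Lemma~\ref{lem:swap}, so (A2) holds. If $u\in N_\delta$ and $u_i<u_j$, then some
tight set contains $j$ but not $i$, and Lemma~\ref{lem:swap}(a) gives $s\in\M$.
This is (A3). Moreover, no level set of a vector in the hyperplane
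$H=\{x: x_i=x_j\}$ separates $i$ from $j$, so Lemma~\ref{lem:swap}(b) gives
\begin{equation}\label{eq:match}
N_\delta\cap H \;=\; N_{\delta'}\cap H
\qquad\text{for every wall \eqref{eq:wall}.}
\end{equation}
By Lemma~\ref{lem:sort}, the sets $N_\delta$ are polyhedral cones. Let $\F$ be the
collection of all their faces.

For $u\in N_\delta$, let $F(u)$ be the smallest face of $N_\delta$ containing
$u$. We claim that it does not depend on $\delta$. By Lemma~\ref{lem:sort}, we may
replace $\delta$ by a member of its class whose chamber contains $u$. Any two
permutations whose chambers contain $u$ differ only in how they break ties, so
they are connected by walls \eqref{eq:wall} with $u_i=u_j$. At such a wall,
either $N_\delta=N_{\delta'}$, or else \eqref{eq:match} is a face of both cones
by (A3). In each case the two cones have a common face containing $u$, and hence
the same smallest one. This proves the claim.

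Let $G$ and $G'$ be faces of $N_\delta$ and $N_\varepsilon$, and choose $u$ in the
relative interior of $G\cap G'$. Then $F(u)\subseteq G\cap G'$ by the claim, and
$G\cap G'\subseteq F(u)$ by (F). Thus $G\cap G'=F(u)$ is a face of $N_\delta$ and
of $N_\varepsilon$, and therefore of $G$ and of $G'$. So $\F$ is a fan. By (A1)
it coarsens the $S_n$-fan, with $D_\delta=N_\delta$. A wall with $s\in\M$ is
removed by (A2). A wall with $s\notin\M$ is not removed, since
$C_{\delta'}\not\subseteq N_\delta$ by (A3). Hence $\M_\F=\M$.
\end{proof}

\section{Submodular functions and linear extensions}

We close with two interpretations of Definition~\ref{def:tight}. The first
explains the word ``tight''.

\begin{remark}
Let $w:2^{[n]}\to\R$ be submodular with $w(\emptyset)=0$, so that the numbers
$$ \Delta(\ci{i}{j}{K})\;=\;w(Ki)+w(Kj)-w(K)-w(Kij) $$
are nonnegative. The statements with $\Delta=0$ form a semigraphoid, because
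$\Delta$ has the same sum over the two sides of (SG). The greedy vector
\cite{Edmonds} of $\delta$ has coordinates $x_a=w(Ba)-w(B)$, where $B$ is the set
of all letters preceding $a$. For fixed $a\in A$, the values of $\Delta$ on the
statements of the inversions $\{a,b\}$ telescope to
$w(p(a)\cup\{a\})-w(p(a))-x_a$. Summing over $a\in A$ gives
$$ w(A)-\sum_{a\in A}x_a \;=\; \sum_{s\in S(\delta,A)}\Delta(s). $$
So $A$ is tight for $\delta$ exactly when the inequality
$\sum_{a\in A}x_a\le w(A)$ holds with equality. For $n\ge4$ not every
semigraphoid arises from a function $w$ \cite{MPSSW}, but the condition
$S(\delta,A)\subseteq\M$ always makes sense.
\end{remark}

\begin{remark}
For any semigraphoid $\M$, a set $A$ is tight for $\delta$ if and only if
$e_A\in N_\delta$. By Lemma~\ref{lem:sort}, this means that $A$ is an initial
segment of some permutation in the class of $\delta$. These initial segments
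form the distributive lattice that is built by an iterative closure algorithm in
\cite{MPSSW}, where its maximal chains are counted to find the size of the
class. Definition~\ref{def:tight} describes this lattice in closed form.
Membership of $A$ is decided by at most $|A|\,(n-|A|)$ queries to $\M$.
\end{remark}

\section*{Conclusions}

Formula \eqref{eq:cone} inverts the map from convex rank tests to semigraphoids.
The semigraphoid axiom ensures that tightness is unaffected by exchanging two
adjacent letters on the same side. Together with sorting, this shows that the
cones \eqref{eq:cone} are convex and form a fan.

\end{document}
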